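\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gap}{\operatorname{Gap}}

\begin{document}

\title[A short proof of the Blumenthal--Morris theorem]{A short proof of the Blumenthal--Morris characterization of dominated splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending a theorem of Bochi and Gourmelon, Blumenthal and Morris showed that a continuous cocycle of injective operators on a Banach space has a dominated splitting exactly when two consecutive Gelfand numbers of its iterates separate at a uniform exponential rate. We give a short, self-contained proof of their theorem, in discrete and in continuous time. It uses no singular value decomposition, and its central step is a one-step recursion for the maximal growth of volume. We also show that injectivity cannot be omitted, even for $2\times2$ matrices.
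\end{abstract}

\maketitle

\section{Introduction}

Oseledets' theorem \cite{Os} decomposes the fibres of a linear cocycle according to exponential growth rate, but only measurably and almost everywhere. Its uniform counterpart is a dominated splitting, which is continuous and defined at every point. Whether such a splitting exists can be read off from the singular values of the iterates. This was shown by Yoccoz \cite{Yo} in dimension two, by Bochi and Gourmelon \cite{BG} for invertible matrices of any size, and by Blumenthal and Morris \cite{BM} for injective operators on Banach spaces. The purpose of this article is to give a short proof of the last result.

We first fix the setting. Let $T$ be a homeomorphism of a nonempty compact topological space $X$, let $V$ be a real or complex Banach space, and let $k\geq1$. A \emph{continuous cocycle} is given by a map $x\mapsto A_x$ from $X$ to the bounded operators $L(V)$, continuous in operator norm; its iterates are $A^n_x=A_{T^{n-1}x}\cdots A_{Tx}A_x$. A \emph{dominated splitting of index $k$} is a decomposition $V=\Ec(x)\oplus\Fc(x)$ into closed subspaces which depend continuously on $x$ (in the metric of \S\ref{ss:grass}), such that $\dim\Ec(x)=k$,
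\[
A_x\Ec(x)=\Ec(Tx),\qquad A_x\Fc(x)\subseteq\Fc(Tx),
\]
and, for some $K>0$ and $\tau\in(0,1)$,
\begin{equation}\label{eq:dom}
\|A^n_xv\|\leq K\tau^n\|A^n_xu\|
\end{equation}
for all $x\in X$, $n\geq1$ and unit vectors $u\in\Ec(x)$, $v\in\Fc(x)$. The part of the singular values is played by the \emph{Gelfand numbers}
\[
c_q(B)=\inf\{\|B|_F\| : F\subseteq V\text{ a closed subspace of codimension less than }q\}.
\]
We write $m(B|_E)=\inf\{\|Bu\|:u\in E,\ \|u\|=1\}$.

\begin{thm}[Blumenthal--Morris]\label{thm:main}
For a continuous cocycle of injective operators the following are equivalent.
\begin{enumerate}[(a)]
\item There are $K>0$ and $\tau\in(0,1)$ such that, for all $x\in X$ and $n\geq1$,
\begin{equation}\label{eq:gap}
\max\{c_{k+1}(A^n_x),\,c_{k+1}(A^n_{Tx})\}<K\tau^nc_k(A^{n+1}_x).
\end{equation}
\item There is a dominated splitting of index $k$.
\end{enumerate}
\end{thm}

Our proof also recovers the sharper form of (a)$\Rightarrow$(b) obtained in \cite{BM}; see Proposition \ref{prop:hard}. From it the version for flows follows in a few lines.

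\begin{thm}[Blumenthal--Morris]\label{thm:flow}
Let $(\phi^t)_{t\in\R}$ be a continuous flow on $X$, and let $B^t_x\in L(V)$, $t\geq0$, be injective operators with $B^{s+t}_x=B^s_{\phi^tx}B^t_x$. Suppose that $B^t_x$ is norm continuous in $x$ for each $t$, and strongly continuous in $(x,t)$. The following are equivalent.
\begin{enumerate}[(a)]
\item There are $C,\gamma>0$ such that $c_{k+1}(B^t_{\phi^sx})\leq Ce^{-\gamma t}c_k(B^{t+1}_x)$ for all $x\in X$, $t\geq0$ and $s\in[0,1]$.
\item There are $C,\gamma>0$ and a continuous splitting $V=\Ec(x)\oplus\Fc(x)$ with $\dim\Ec(x)=k$ such that, for all $x\in X$ and $t\geq0$, we have $B^t_x\Ec(x)=\Ec(\phi^tx)$, $B^t_x\Fc(x)\subseteq\Fc(\phi^tx)$ and $\|B^t_x|_{\Fc(x)}\|\leq Ce^{-\gamma t}m(B^t_x|_{\Ec(x)})$.
\end{enumerate}
\end{thm}

Condition \eqref{eq:gap} appears already in a preprint of Morris \cite{Mo}, where the equivalence is stated on Hilbert space without assuming injectivity. In \cite{BM} injectivity is assumed, in order to keep $A_x$ from collapsing $\Ec(x)$. Some such hypothesis is indeed needed, in \cite[Theorem 2]{Mo} as well as here.

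\begin{prop}\label{prop:example}
There is a continuous cocycle of $2\times2$ matrices over a homeomorphism of a compact metric space which satisfies \eqref{eq:gap} with $k=1$ and has no dominated splitting of index $1$.
\end{prop}

The difficulty in Theorem \ref{thm:main} is to show that the fast and slow directions are transverse. Bochi and Gourmelon use Oseledets' theorem for this. Blumenthal and Morris build an approximate singular value decomposition by induction on the dimension, on top of the theory of induced volumes of \cite{Bl,BY}. They then compare two orbits of subspaces at all intermediate times, which requires a preliminary construction of the slow spaces. Quas, Thieullen and Zarrabi \cite{QTZ} also start from an approximate singular value decomposition, and run a bootstrap argument from an additional hypothesis of fast invertibility. They obtain explicit bounds for sequences of operators without any compactness; we do not pursue explicit constants here. See \cite{SZ} for sequences of $2\times2$ matrices, and \cite{Za} for a recent use of the decomposition of \cite{BM}.

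We keep the order of \cite{BM}: first $\Ec$, then volume growth on $\Ec$, then $\Fc$. The construction of $\Ec$ is essentially theirs, and descends from \cite{Ra,Ru,GQ}. The simplification comes from three changes.
\begin{itemize}
\item The singular value decomposition is replaced by two inequalities for a subspace of nearly maximal volume growth (Proposition \ref{prop:maxvol}). They need no complementary subspace and no induction.
\item We compare the maximal volume growth at time $n+1$ with that at time $n$ only, and multiply the resulting inequalities (Proposition \ref{prop:volume}). Intermediate times and slow spaces never enter.
\item The projection with kernel $\Fc$ is obtained by summing a geometrically convergent series, so transversality is automatic.
\end{itemize}
The ingredients have their own history. The volume we use is G\"ahler's $n$-norm \cite{Ga}, and similar determinants are used for cocycles in \cite{GQ}. Proposition \ref{prop:maxvol} is a weak form of the estimates in \cite[\S2.3]{BM}, and is related to the maximal volume principle of \cite{GT}. The series is a form of the usual graph transform. We quote nothing beyond textbook functional analysis.

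Section \ref{sec:geometry} contains the geometry, and Theorem \ref{thm:main} is proved in \S\ref{sec:splitting}. Theorem \ref{thm:flow} and Proposition \ref{prop:example} are proved in \S\ref{sec:flow} and \S\ref{sec:example}.

\section{Preliminaries on subspaces and volumes}\label{sec:geometry}

In both theorems, (a) and (b) are false if $\dim V<k$ and trivially true if $\dim V=k$, so we assume $\dim V>k$. It is immediate from the definition that $c_q$ is $1$-Lipschitz and that $c_q(B_1BB_2)\leq\|B_1\|c_q(B)\|B_2\|$. Moreover
\begin{equation}\label{eq:bernstein}
m(B|_W)\leq c_k(B)\qquad\text{if }\dim W=k,
\end{equation}
since $W$ meets every subspace of codimension less than $k$ nontrivially. In particular $c_k(B)>0$ if $B$ is injective.

\subsection{The Grassmannian}\label{ss:grass}

Auerbach's lemma \cite[II.E.11]{Wo}, together with the Hahn--Banach theorem, states that a $q$-dimensional subspace $E$ has a basis of unit vectors $e_j$ for which there are functionals $\ell_i\in V^*$ of norm one with $\ell_i(e_j)=\delta_{ij}$. Thus $\pi_E=\sum_i\ell_i(\cdot)e_i$ is a projection onto $E$ of norm at most $q$. We fix one such $\pi_E$ for each $E$; no regularity in $E$ is needed. Any bounded projection $\pi$ onto $E$ satisfies
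\begin{equation}\label{eq:proj}
\|v-\pi v\|\leq(1+\|\pi\|)\,d(v,E),
\end{equation}
because $\Id-\pi$ vanishes on $E$.

For nonzero closed subspaces $E,E'$, let $d_H(E,E')$ be the Hausdorff distance between their unit spheres, and let $\Gap(E,E')=\sup\{d(e,E'):e\in E,\ \|e\|=1\}$. Normalizing vectors shows that
\begin{equation}\label{eq:dH}
\Gap(E,E')\leq d_H(E,E')\leq2\max\{\Gap(E,E'),\Gap(E',E)\}.
\end{equation}
Let $\Gc_k(V)$ be the set of $k$-dimensional subspaces, with the metric $d_H$. The next lemma is classical (compare \cite[IV.2]{Ka}).

\begin{lem}\label{lem:grass}
The space $\Gc_k(V)$ is complete, and $d_H\leq4(k+1)\Gap$ on it.
\end{lem}

\begin{proof}
Let $E,E'$ be finite-dimensional and suppose that $\varepsilon:=(1+\dim E')\Gap(E,E')\leq\frac12$. By \eqref{eq:proj}, $\|e-\pi_{E'}e\|\leq\varepsilon\|e\|\leq2\varepsilon\|\pi_{E'}e\|$ for $e\in E$. So $\pi_{E'}$ is injective on $E$, and $\dim E\leq\dim E'$. If the dimensions agree then $\pi_{E'}E=E'$, whence $\Gap(E',E)\leq2\varepsilon$ and $d_H(E,E')\leq4\varepsilon$. For $\varepsilon>\frac12$ the last inequality is trivial.

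If $(E_n)$ is Cauchy, the unit spheres converge to a nonempty compact set $S$, since the nonempty compact subsets of $V$ form a complete metric space. The limits of convergent sequences $v_n\in E_n$ form a subspace $E$ with unit sphere $S$. Hence $E$ is finite-dimensional and $d_H(E_n,E)\to0$. The first paragraph, applied in both directions, gives $\dim E=k$.
\end{proof}

\subsection{Volumes and determinants}

For $v_1,\dots,v_q\in V$ put
\[
[v_1,\dots,v_q]=\sup\big\{|\det(\ell_i(v_j))_{i,j=1}^q| : \ell_i\in V^*,\ \|\ell_i\|\leq1\big\},
\]
the empty list having volume $1$. This is a seminorm in each variable. If $h$ is a list of $q-1$ vectors spanning a subspace $H$, then
\begin{equation}\label{eq:base}
[h]\,d(v,H)\leq[h,v]\leq q\,[h]\,\|v\|.
\end{equation}
For the first inequality, take $\ell_q$ vanishing on $H$ with $\ell_q(v)=d(v,H)$. For the second, expand along the last column. It follows that $[v_1,\dots,v_q]\leq q!\prod_j\|v_j\|$ and that independent lists have positive volume.

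For $B\in L(V)$ and a finite-dimensional subspace $W$ with basis $w$, define
\[
\det(B|W)=\frac{[Bw]}{[w]},\qquad V_k(B)=\sup_{W\in\Gc_k(V)}\det(B|W),
\]
where $B$ is applied to each entry of $w$. A change of basis multiplies $[Bw]$ and $[w]$ by the same factor, so $\det(B|W)$ is well defined. Clearly $\det(B'B|W)=\det(B'|BW)\det(B|W)$ when $B$ is injective.

\begin{lem}\label{lem:det}
Let $B\in L(V)$ be injective and let $W,W'\in\Gc_k(V)$. Then
\begin{enumerate}[(i)]
\item $m(B|_W)^k\leq\det(B|W)\leq\|B\|^k$;
\item $\det(B|W')\leq\det(B|W)+2k\cdot k!\,\|B\|^kd_H(W,W')$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\|\ell\|\leq1$, then $\ell\circ B$ has norm at most $\|B\|$, and $\ell\circ(B|_W)^{-1}$ extends from $BW$ to a functional of norm at most $1/m(B|_W)$.

(ii) Let $e$ be an Auerbach basis of $W$, so that $[e]\geq1$. Choose unit vectors $e'_j\in W'$ with $\|e_j-e_j'\|\leq d_H(W,W')$, and put $\delta=k\cdot k!\,d_H(W,W')$. Changing one entry at a time gives $[e]\leq[e']+\delta$ and $[Be']\leq[Be]+\|B\|^k\delta$. Also $\det(B|W')[e']=[Be']$, both sides being zero if $e'$ is dependent. Hence $\det(B|W')[e]\leq[Be]+2\|B\|^k\delta$, and we divide by $[e]$.
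\end{proof}

\subsection{Subspaces of nearly maximal volume growth}

Let $B$ be injective and let $\dim U=q$. We record two consequences of \eqref{eq:base}. First, if $U=H\oplus\langle v\rangle$ then
\begin{equation}\label{eq:up}
\det(B|H)\,d(Bv,BH)\leq q\det(B|U)\,\|v\|.
\end{equation}
Indeed, for a basis $h$ of $H$ we have $[Bh]\,d(Bv,BH)\leq[Bh,Bv]=\det(B|U)[h,v]\leq q\det(B|U)[h]\,\|v\|$. Second, for each unit vector $u\in U$ there is a hyperplane $H$ of $U$ with
\begin{equation}\label{eq:down}
\det(B|U)\leq q\det(B|H)\,\|Bu\|.
\end{equation}
Indeed, let $H$ be the kernel in $U$ of a norming functional of $u$. Then $d(u,H)=1$, and so $\det(B|U)[h]\leq\det(B|U)[h,u]=[Bh,Bu]\leq q[Bh]\,\|Bu\|$ for a basis $h$ of $H$.

\begin{prop}\label{prop:maxvol}
Let $B\in L(V)$ be injective, and let $W\in\Gc_k(V)$ satisfy $V_k(B)\leq R\det(B|W)$. Then for all $w\in W$ and $v\in V$,
\[
c_k(B)\|w\|\leq k^3R\,\|Bw\|,\qquad d(Bv,BW)\leq(k+1)^2R\,c_{k+1}(B)\|v\|.
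\]
\end{prop}

\begin{proof}
Let $w\in W$ be a unit vector, and take $H\subset W$ from \eqref{eq:down} with $u=w$. For any $v\notin H$, \eqref{eq:up} gives
\[
\det(B|H)\,d(Bv,BH)\leq kV_k(B)\|v\|\leq k^2R\det(B|H)\,\|Bw\|\,\|v\|.
\]
Thus $d(Bv,BH)\leq k^2R\|Bw\|\|v\|$ for every $v\in V$. The kernel of $\pi_{BH}B$ has codimension less than $k$, and on it $\|Bv\|\leq k\,d(Bv,BH)$ by \eqref{eq:proj}. This proves the first inequality.

For the second we may assume $v\notin W$; put $U=W\oplus\langle v\rangle$. Every closed subspace $F$ of codimension at most $k$ contains a unit vector of $U$, so \eqref{eq:down} gives $\det(B|U)\leq(k+1)V_k(B)\|B|_F\|$. Taking the infimum over $F$ and using \eqref{eq:up},
\[
\det(B|W)\,d(Bv,BW)\leq(k+1)^2V_k(B)\,c_{k+1}(B)\|v\|.
\]
Now divide by $\det(B|W)$.
\end{proof}

\section{Constructing the dominated splitting}\label{sec:splitting}

We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ which may depend on the cocycle and on $k,K,\tau$, but not on the points, times or vectors involved. Put $M=\sup_x\|A_x\|$. The implication (a)$\Rightarrow$(b) of Theorem \ref{thm:main} is contained in the following statement.

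\begin{prop}\label{prop:hard}
If a continuous cocycle of injective operators satisfies \eqref{eq:gap}, then it has a dominated splitting of index $k$, with the same rate $\tau$, for which
\[
c_k(A^n_x)\lesssim m(A^n_x|_{\Ec(x)}),\qquad\|A^n_x|_{\Fc(x)}\|\lesssim c_{k+1}(A^n_x).
\]
\end{prop}

We assume these hypotheses until \S\ref{ss:converse}. For $x\in X$ and $n\geq1$, choose $W_n(x)\in\Gc_k(V)$ with
\[
V_k(A^n_x)\leq(1+\tau^n)\det(A^n_x|W_n(x)),
\]
and define
\[
E_n(T^nx)=A^n_xW_n(x),\qquad G_n(T^nx)=A^n_xW_{n+1}(x).
\]
As $T$ is bijective, $E_n$ and $G_n$ are defined on all of $X$, and $A_yG_n(y)=E_{n+1}(Ty)$. Proposition \ref{prop:maxvol} with $R=2$ gives, for $w\in W_n(x)$ and $v\in V$,
\begin{equation}\label{eq:finite}
c_k(A^n_x)\|w\|\lesssim\|A^n_xw\|,\qquad d(A^n_xv,E_n(T^nx))\lesssim c_{k+1}(A^n_x)\|v\|.
\end{equation}
The continuity of both $\Ec$ and $\Fc$ will be measured by
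\[
\eta_n(x,y)=\frac{\|A^n_x-A^n_y\|+c_{k+1}(A^n_y)}{c_k(A^n_x)}.
\]
This function is continuous on $X\times X$. Since $c_k(A^{n+1}_x)\leq Mc_k(A^n_x)$, condition \eqref{eq:gap} gives
\begin{equation}\label{eq:eta}
\eta_n(x,x)=c_{k+1}(A^n_x)/c_k(A^n_x)\lesssim\tau^n.
\end{equation}

The proof has three steps. In \S\ref{ss:upper} we show that $E_n$ and $G_n$ have a common limit $\Ec$. In \S\ref{ss:volume} we show that $\Ec$ has nearly maximal volume growth, so that \eqref{eq:finite} holds with $\Ec$ in place of both $W_n$ and $E_n$. In \S\ref{ss:lower} we obtain $\Fc$ from these two inequalities.

\subsection{The upper subspace}\label{ss:upper}

\begin{prop}\label{prop:upper}
There is a continuous map $\Ec\colon X\to\Gc_k(V)$ such that $A_y\Ec(y)=\Ec(Ty)$ and $d_H(G_n(y),\Ec(y))\lesssim\tau^n$ for all $y\in X$ and $n\geq1$.
\end{prop}

\begin{proof}
Let $w\in W_{n+1}(x)$. By \eqref{eq:finite} and the two halves of \eqref{eq:gap},
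\begin{align*}
d(A^{n+1}_xw,E_n(T^{n+1}x))&\lesssim c_{k+1}(A^n_{Tx})\|A_xw\|\lesssim\tau^nc_k(A^{n+1}_x)\|w\|\lesssim\tau^n\|A^{n+1}_xw\|,\\
d(A^n_xw,E_n(T^nx))&\lesssim c_{k+1}(A^n_x)\|w\|\lesssim\tau^n\|A^{n+1}_xw\|\lesssim\tau^n\|A^n_xw\|.
\end{align*}
By Lemma \ref{lem:grass}, these say that $d_H(E_{n+1},E_n)\lesssim\tau^n$ and $d_H(G_n,E_n)\lesssim\tau^n$ at every point. Hence $E_n$ and $G_n$ converge to a common limit $\Ec$, with errors $\lesssim\tau^n$. Letting $n\to\infty$ in $A_yG_n(y)=E_{n+1}(Ty)$ gives $A_y\Ec(y)\subseteq\Ec(Ty)$, and equality holds by injectivity.

For continuity, let $x,y\in X$ and $w\in W_n(x)$. By \eqref{eq:finite},
\[
d(A^n_xw,E_n(T^ny))\lesssim\big(\|A^n_x-A^n_y\|+c_{k+1}(A^n_y)\big)\|w\|\lesssim\eta_n(x,y)\|A^n_xw\|.
\]
Therefore $d_H(\Ec(z),\Ec(z'))\lesssim\tau^n+\eta_n(T^{-n}z,T^{-n}z')$ for all $z,z'\in X$. By \eqref{eq:eta}, the upper limit of the left side as $z'\to z$ is $\lesssim\tau^n$ for every $n$, and so is zero.
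\end{proof}

Since $|m(B|_E)-m(B'|_{E'})|\leq\|B-B'\|+\|B\|d_H(E,E')$, the function $x\mapsto m(A_x|_{\Ec(x)})$ is continuous. It is positive by injectivity, and $X$ is compact, so
\begin{equation}\label{eq:mu}
\mu:=\inf_{x\in X}m(A_x|_{\Ec(x)})>0.
\end{equation}

\subsection{Volume growth on the upper subspace}\label{ss:volume}

This is the central step. A subspace which is nearly optimal for $n+1$ iterates can do no better than $V_k(A^n_x)$ during the first $n$ of them, and by then it is exponentially close to $\Ec$.

\begin{prop}\label{prop:volume}
We have $V_k(A^n_x)\lesssim\det(A^n_x|\Ec(x))$.
\end{prop}

\begin{proof}
Put $J(y)=\det(A_y|\Ec(y))$, so that $J\geq\mu^k$ by Lemma \ref{lem:det}(i). By Lemma \ref{lem:det}(ii) and Proposition \ref{prop:upper}, there is a constant $C$ with $\det(A_y|G_n(y))\leq(1+C\tau^n)J(y)$ for all $y$ and $n$. Taking $y=T^nx$, we get
\begin{align*}
V_k(A^{n+1}_x)&\leq(1+\tau^{n+1})\det(A_y|G_n(y))\det(A^n_x|W_{n+1}(x))\\
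&\leq(1+\tau^{n+1})(1+C\tau^n)\,J(T^nx)\,V_k(A^n_x).
\end{align*}
Also $V_k(A_x)\leq(M/\mu)^kJ(x)$, and $\prod_{n\geq1}(1+\tau^{n+1})(1+C\tau^n)$ converges. Iterating,
\[
V_k(A^n_x)\lesssim J(x)J(Tx)\cdots J(T^{n-1}x)=\det(A^n_x|\Ec(x)).\qedhere
\]
\end{proof}

Proposition \ref{prop:maxvol} now applies to $A^n_x$ and $\Ec(x)$ with a fixed $R$. For $u\in\Ec(x)$ and $v\in V$ it gives
\begin{align}
c_k(A^n_x)\|u\|&\lesssim\|A^n_xu\|,\label{eq:fast}\\
d(A^n_xv,\Ec(T^nx))&\lesssim c_{k+1}(A^n_x)\|v\|.\label{eq:slow}
\end{align}

\subsection{The lower subspace}\label{ss:lower}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Write $\pi_x=\pi_{\Ec(x)}$. For $n\geq1$ define
\[
P_n(x)=(A^n_x|_{\Ec(x)})^{-1}\,\pi_{T^nx}\,A^n_x.
\]
This is a projection onto $\Ec(x)$, and $\|P_1(x)\|\leq kM/\mu$. From the definition, with $y=T^nx$,
\begin{align*}
P_n(Tx)A_x&=A_xP_{n+1}(x),\\
A^{n+1}_x\big(P_{n+1}(x)-P_n(x)\big)&=\pi_{Ty}A_y(\Id-\pi_y)A^n_x.
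\end{align*}
The last right-hand side has norm $\lesssim c_{k+1}(A^n_x)$ by \eqref{eq:proj} and \eqref{eq:slow}. As $P_{n+1}(x)-P_n(x)$ takes values in $\Ec(x)$, \eqref{eq:fast} and \eqref{eq:gap} yield
\[
\|P_{n+1}(x)-P_n(x)\|\lesssim c_{k+1}(A^n_x)/c_k(A^{n+1}_x)\lesssim\tau^n.
\]
So $P_n(x)$ converges to a projection $P(x)$ onto $\Ec(x)$, with $\|P(x)\|\lesssim1$ and $P(Tx)A_x=A_xP(x)$. Put $\Fc(x)=\ker P(x)$. Then $V=\Ec(x)\oplus\Fc(x)$ and $A_x\Fc(x)\subseteq\Fc(Tx)$. For $v\in\Fc(x)$, \eqref{eq:proj} and \eqref{eq:slow} give
\begin{equation}\label{eq:F}
\|A^n_xv\|=\|(\Id-P(T^nx))A^n_xv\|\lesssim c_{k+1}(A^n_x)\|v\|.
\end{equation}
Now \eqref{eq:fast} and \eqref{eq:F} are the two estimates claimed, and with \eqref{eq:eta} they imply \eqref{eq:dom}.

It remains to prove that $\Fc$ is continuous. For every $v\in V$, by \eqref{eq:fast},
\begin{equation}\label{eq:P}
c_k(A^n_x)\,d(v,\Fc(x))\leq c_k(A^n_x)\|P(x)v\|\lesssim\|P(T^nx)A^n_xv\|\lesssim\|A^n_xv\|.
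\end{equation}
For a unit vector $v\in\Fc(y)$ we have $\|A^n_xv\|\lesssim\|A^n_x-A^n_y\|+c_{k+1}(A^n_y)$ by \eqref{eq:F}. Hence $\Gap(\Fc(y),\Fc(x))\lesssim\eta_n(x,y)$, and \eqref{eq:dH} gives
\[
d_H(\Fc(x),\Fc(y))\lesssim\eta_n(x,y)+\eta_n(y,x).
\]
Let $y\to x$ and then $n\to\infty$, using \eqref{eq:eta}.
\end{proof}

\subsection{The converse}\label{ss:converse}

Suppose that a dominated splitting of index $k$ is given. Then \eqref{eq:mu} holds, because its proof used only continuity, injectivity and compactness. By equivariance, $m(A^{n+1}_x|_{\Ec(x)})\geq\mu\,m(A^n_z|_{\Ec(z)})$ for both $z=x$ and $z=Tx$. For these $z$, \eqref{eq:dom} and \eqref{eq:bernstein} give
\[
c_{k+1}(A^n_z)\leq\|A^n_z|_{\Fc(z)}\|\leq K\tau^nm(A^n_z|_{\Ec(z)})\leq K\mu^{-1}\tau^nc_k(A^{n+1}_x).
\]
Since $c_k(A^{n+1}_x)>0$, \eqref{eq:gap} holds with the constant $2K/\mu$. Theorem \ref{thm:main} is proved. \qed

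\section{Cocycles over flows}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Put $T=\phi^1$ and $A^n_x=B^n_x$. By the uniform boundedness principle, $M':=\sup\{\|B^s_x\|:x\in X,\ 0\leq s\leq1\}$ is finite. For any continuous $\Ec\colon X\to\Gc_k(V)$, \eqref{eq:mu} and the identity $B^1_x=B^{1-s}_{\phi^sx}B^s_x$ give
\begin{equation}\label{eq:short}
m(B^s_x|_{\Ec(x)})\geq\mu/M'\qquad(0\leq s\leq1).
\end{equation}

Assume (a). Then $A$ satisfies \eqref{eq:gap} with $\tau=e^{-\gamma}$; let $\Ec\oplus\Fc$ be the splitting constructed in \S\ref{sec:splitting}. Fix $s\in[0,1]$ and put $y=\phi^sx$. Since $B^{n+1}_x$ factors through $B^n_y$, we have $c_k(B^{n+1}_x)\lesssim c_k(B^n_y)$. For $v\in\Fc(x)$, \eqref{eq:P}, \eqref{eq:F} and (a) therefore give
\[
c_k(B^n_y)\,d(B^s_xv,\Fc(y))\lesssim\|B^{n+s}_xv\|\lesssim c_{k+1}(B^n_x)\|v\|\lesssim\tau^nc_k(B^n_y)\|v\|.
\]
For $u\in\Ec(x)$, write $u=B^n_zu_n$ with $z=\phi^{-n}x$ and $u_n\in\Ec(z)$. Then $B^s_xu=B^n_{\phi^sz}B^s_zu_n$, so \eqref{eq:slow}, (a) and \eqref{eq:fast} give
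\[
d(B^s_xu,\Ec(y))\lesssim c_{k+1}(B^n_{\phi^sz})\|u_n\|\lesssim\tau^nc_k(B^n_z)\|u_n\|\lesssim\tau^n\|u\|.
\]
Letting $n\to\infty$ shows that the splitting is equivariant for $s\in[0,1]$, and hence for all times. Domination passes from integer to real times by \eqref{eq:short} and the bound $M'$. This proves (b).

Assume (b), and let $y=\phi^sx$ with $s\in[0,1]$. Apply \eqref{eq:short} to the outer factors of $B^{t+1}_x=B^{1-s}_{\phi^ty}B^t_yB^s_x$. With \eqref{eq:bernstein} this gives
\[
c_{k+1}(B^t_y)\lesssim e^{-\gamma t}m(B^t_y|_{\Ec(y)})\lesssim e^{-\gamma t}m(B^{t+1}_x|_{\Ec(x)})\leq e^{-\gamma t}c_k(B^{t+1}_x).\qedhere
\]
\end{proof}

\section{The role of injectivity}\label{sec:example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $X=\Z_2$ be the $2$-adic integers and let $Tx=x+1$. On the Euclidean plane, where the Gelfand numbers are the singular values, put
\[
A_x=\begin{pmatrix}a(x)&1\\0&a(x)\end{pmatrix},\qquad a(x)=e^{-1/|x|_2},\quad a(0)=0.
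\]
This depends continuously on $x$. The matrix $A^n_x$ is upper triangular, with both diagonal entries equal to $p_n(x)$ and remaining entry $s_n(x)$, where
\[
p_n(x)=\prod_{0\leq i<n}a(x+i),\qquad s_n(x)=\sum_{0\leq j<n}\ \prod_{\substack{0\leq i<n\\i\neq j}}a(x+i).
\]
At most one of the numbers $a(x+i)$ vanishes, so $s_n(x)>0$. One of $x,\dots,x+n-1$, say $x+j$, is divisible by a power of $2$ exceeding $n/2$. Hence $p_n(x)\leq a(x+j)s_n(x)\leq e^{-n/2}s_n(x)$. Since $c_1(A^n_x)\geq s_n(x)$ and $c_1(A^n_x)c_2(A^n_x)=p_n(x)^2$, we obtain $c_2(A^n_x)\leq e^{-n/2}p_n(x)$. On the other hand,
\[
c_1(A^{n+1}_x)\geq s_{n+1}(x)\geq\max\{p_n(x),p_n(Tx)\}.
\]
So \eqref{eq:gap} holds with $k=1$, $K=2$ and $\tau=e^{-1/2}$.

Suppose that $\Ec$ is a continuous field of lines with $A_x\Ec(x)=\Ec(Tx)$. The range of $A_0$ is the horizontal axis $L$, which every $A_x$ maps into itself. Thus $\Ec(n)=L$ for all integers $n\geq1$. These are dense in $\Z_2$, so $\Ec(0)=L=\ker A_0$, contradicting $A_0\Ec(0)=\Ec(1)$.
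\end{proof}

\end{document}
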